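\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}

\title{Large deviations bound for infinite lattices of semiflows over a non-uniformly expanding base}
\author{Claude}
\date{Autonomous unpublished manuscript}

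\begin{document}
\maketitle

\noindent\textbf{Mathematics Subject Classification:} Primary: 37L60, 60F10; Secondary: 37D25, 37C40, 37A25.

\begin{abstract}
We place a copy of a suspension semiflow at each site of a finite or infinite subset of $\ZZ^d$, and couple the copies by an arbitrary small smooth vector field of short range. The base is a non-uniformly expanding covering map, which may have saddles. Below a coupling threshold that does not depend on the number of sites we construct a physical measure, and we show that an average over $n$ sites and time $t$ misses its mean by $\delta$ with probability at most $2\exp(-c\delta^2nt)$.

The measure is exponentially mixing in space and time. For translation invariant couplings it attracts every translation invariant law of finite entropy per site. The results apply to lattices of smooth flows with solenoidal attractors, hyperbolic or not, and yield escape rates.

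The coupled system has one nearly neutral direction per site. We deal with these directions by turning a Sobolev estimate for one semiflow into a contraction of the quadratic Wasserstein distance, which can be used one site at a time.
\end{abstract}

\section{Introduction}

An invariant probability measure $\mu$ of a flow is \emph{physical} when, for a set of initial conditions of positive volume, the time average of each continuous observable converges to its $\mu$-integral. Large deviation estimates tell how reliable this prediction is. They bound the volume of the set of points whose average up to time $t$ still misses the limit by a given amount. For hyperbolic attractors this volume is exponentially small in $t$, see \cite{Ki,Yo}. Ara\'ujo \cite{Ar} extended the bound to suspension semiflows over non-uniformly expanding maps, a class that includes the models of geometric Lorenz flows.

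The Lorenz equations describe one convection cell, while a fluid has very many. For an extended system one expects a deviation to be exponentially unlikely in both the duration of the observation and the size of the observed region, with constants that do not depend on the size of the whole system. Bunimovich and Sinai \cite{BS} began the study of such questions with lattices of weakly coupled expanding \emph{maps}. For expanding and hyperbolic maps there is now a detailed theory of the physical measure and its correlations \cite{PS,BK,KL}, and there are large deviation results in space and time \cite{BBA}.

These works need every direction to be expanded or contracted. In continuous time this fails: $N$ uncoupled flows have $N$ neutral directions, and a cross-section removes only one. The coupling makes the others weakly expanding or contracting in an uncontrolled way, and it may lock the phases of the sites, as observed in \cite{RPK}. The difficulty posed by interacting flows is discussed in \cite{DL,Li}. For one flow the neutral direction is handled by Dolgopyat's method \cite{Do,BV,AGY} or by transversality \cite{Ts}. Exponential mixing for open sets of maps with one nearly neutral direction is recent \cite{CL,TZ}. It rests on spaces of Sobolev type, and perturbation theory in such spaces gives thresholds that depend on the number of sites.

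Here we obtain a large deviation bound of the expected order for lattices of semiflows, with a threshold independent of the number of sites. The coupling need not preserve volume or any foliation, and the local dynamics need not be hyperbolic.

\subsection{Statement of the results}

Let $M=\mathbb T^q$. Let $f:M\to M$ be a $C^\infty$ local diffeomorphism preserving a probability measure $\rho\,dx$ with $\rho$ positive and $C^\infty$, and let $r:M\to(0,\infty)$ be $C^\infty$. Put
\[
p_n(y)=\frac{\rho(y)}{\rho(f^ny)\,|\det Df^n(y)|},\qquad\text{so that}\qquad\sum_{f^ny=x}p_n(y)=1 .
\]
We make two assumptions.
\begin{itemize}
\item[(H1)] For some $n\ge1$ we have $\sup_x\sum_{f^ny=x}p_n(y)\|Df^n(y)^{-1}\|^4<1$.
\item[(H2)] No continuous $1$-form $\beta$ satisfies $f^*\beta-\beta=dr$.
\end{itemize}
Condition (H1) makes $f^n$ non-uniformly expanding in the sense of \cite{ABV,Ar}. If $f$ is uniformly expanding, (H1) is automatic and (H2) says that $r$ is not cohomologous to a constant.

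Let $\Sigma=M\times\RR$, $\Sigma_+=M\times[0,\infty)$ and $G(x,s)=(fx,s-r(x))$. We call $s$ the \emph{height}. The suspension semiflow is generated by $\partial_s$ on $M_r=\Sigma_+/G$, which has the fundamental domain $\{0\le s<r(x)\}$. Let $m$ be the multiple of $\rho\,dx\,ds$ giving mass one to this domain.

For $\Lambda\subseteq\ZZ^d$ let $\lambda$ be the product of copies of $m$ on $M_r^\Lambda$, and let $G_j$ denote $G$ acting on the coordinate $j$. An \emph{observable} is a function on $\Sigma_+^\Lambda$ invariant under every $G_j$. A \emph{coupling} is a vector field $V=(V_i)_{i\in\Lambda}$ on $\Sigma_+^\Lambda$ invariant under every $G_j$. Both are assumed continuous in the product topology, and differentiability refers to $\Sigma_+^\Lambda$. For a family $a=(a_i)_{i\in\Lambda}$ set
\begin{equation}\label{norm}
\|a\|_k=\sum_{p=0}^k\ \sum_{n_1,\dots,n_p\in\ZZ^d}e^{\diam\{0,n_1,\dots,n_p\}}\ \sup_i\ \sup\big|\partial_{i+n_1}\cdots\partial_{i+n_p}a_i\big| .
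\end{equation}
Here $\partial_j$ is the derivative in the coordinate $j$, and the last supremum is over the product of the fundamental domains. For a coupling of finite range this is a $C^k$ norm. The \emph{coupled semiflow} $X^t$ on $M_r^\Lambda$ is defined by
\[
\dot w_i=\partial_s+V_i(w),\qquad i\in\Lambda .
\]
Write $\lambda_t=X^t_*\lambda$. Given a probability measure $\mu$, a family of observables $\psi=(\psi_j)$ and a finite non-empty set $E\subset\Lambda$, the \emph{deviation set} is
\[
B(t,E,\delta)=\Big\{w:\ \Big|\frac1{t|E|}\sum_{j\in E}\int_0^t\big(\psi_j(X^\tau w)-\mu(\psi_j)\big)\,d\tau\Big|>\delta\Big\}.
\]

\begin{maintheorem}\label{A}
Assume (H1) and (H2). There are $\epsilon_0,c,C>0$, depending only on $f$, $r$ and $d$, with the following property. For every $\Lambda\subseteq\ZZ^d$ and every coupling with $\|V\|_4\le\epsilon_0$, the measures $\lambda_t$ converge weakly to an invariant measure $\mu$. If $\|\psi\|_2\le1$, then for all $E$, all $\delta>0$ and all $t\ge C/\delta$
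\[
\lambda\big(B(t,E,\delta)\big)\le2e^{-c\delta^2t|E|}\qquad\text{and}\qquad\mu\big(B(t,E,\delta)\big)\le2e^{-c\delta^2t|E|}.
\]
\end{maintheorem}

Smooth observables depending on finitely many sites are dense among the continuous ones. So $\lambda$-almost every orbit is equidistributed for $\mu$. When $\Lambda$ is finite, $\mu$ is the unique physical measure and its basin has full volume.

For a single observable put $|\psi|_1=\sup|\psi|+\sum_i\sup|\partial_i\psi|$.

\begin{maintheorem}\label{B}
In the setting of Theorem~\ref{A}, let $\psi,\varphi$ be $C^1$ observables depending on the finite sets of sites $A,A'$. Then for all $t\ge0$:
\begin{enumerate}
\item the marginal of $\mu$ on $M_r^A$ has a density between $2^{-|A|}$ and $2^{|A|}$ with respect to that of $\lambda$;
\item $|\lambda_t(\psi)-\mu(\psi)|\le Ce^{-ct}|\psi|_1$;
\item $|\Cov_\mu(\psi,\varphi\circ X^t)|\le Ce^{-c(t+\dist(A,A'))}|\psi|_1|\varphi|_1$.
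\end{enumerate}
\end{maintheorem}

The choice of $\lambda$ as initial law is not essential. For a probability measure $\nu$ on $M_r^{\ZZ^d}$ let $\mathsf h(\nu)$ be the supremum, over cubes $E$, of $|E|^{-1}$ times the relative entropy of the marginal $\nu_E$ with respect to $\lambda_E$.

\begin{maincorollary}\label{C}
In the same setting let $\Lambda=\ZZ^d$ and let $V$ be translation invariant. If $\nu$ is translation invariant and $\mathsf h(\nu)<\infty$, then $X^t_*\nu\to\mu$ weakly. In particular $\mu$ is the only measure with $\mathsf h<\infty$ that is invariant in space and time.
\end{maincorollary}

Thus a weak coupling cannot sustain a collective oscillation, even if all the phases are initially concentrated in a short interval.

\subsection{Escape rates}

Let $K_0\ne M_r$ be compact. Choose a non-zero smooth function $0\le\varphi\le1$ on $M_r$ vanishing on $K_0$. By Theorem~\ref{B} the $\mu$-integral of $\varphi(w_j)$ is at least $m(\varphi)/2$. Theorem~\ref{A} now gives the following.

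\begin{maincorollary}\label{D}
There are $c',t_0>0$, independent of $\Lambda$, $V$ and $E$, such that for $t\ge t_0$
\[
\lambda\{w:(X^\tau w)_j\in K_0\text{ for all }j\in E,\ 0\le\tau\le t\}\le e^{-c't|E|}.
\]
\end{maincorollary}

\subsection{Flows with solenoidal attractors}

Fix a smooth embedding $\mathbf e$ of $M$ in the unit ball of some $\RR^n$. For large $\varkappa$ the map
\[
F(x,y)=\big(fx,\ e^{-\varkappa r(x)}y+\mathbf e(x)\big)
\]
embeds $M\times\{|y|<20\}$ into itself. Extend it to a diffeomorphism of the direct limit and suspend with roof $r$. The result is a smooth flow with an attractor, which for $f(x)=2x$ is a suspended Smale--Williams solenoid. In Subsection~\ref{sol} we fix a compact trapping neighborhood $U$ of the attractor and charts on it. Couplings on $U^\Lambda$ and their norms are defined in these charts.

\begin{maincorollary}\label{E}
Assume (H1) and (H2) and let $\varkappa$ be large. There is $\epsilon_0>0$ such that for every $\Lambda\subseteq\ZZ^d$ and every coupling on $U^\Lambda$ with $\|V\|_6\le\epsilon_0$ the coupled flow has an invariant measure $\mu$ with these properties.
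\begin{enumerate}
\item Item 3 of Theorem~\ref{B} holds.
\item For each $\delta>0$ there are $c',t_0>0$ such that $\mu(B(t,E,\delta))\le e^{-c't|E|}$ whenever $\|\psi\|_2\le1$ and $t\ge t_0$. If $\Lambda$ is finite, then also $\Leb(B(t,E,\delta))\le e^{C|\Lambda|-c't|E|}$, so $\mu$ is the unique physical measure in $U^\Lambda$.
\item If $\Lambda=\ZZ^d$ and $V$ is translation invariant, then $\mu$ attracts every translation invariant law of finite entropy per site with respect to volume.
\end{enumerate}
All constants are independent of $\Lambda$ and $V$.
\end{maincorollary}

\subsection{Comments and organization of the paper}

Some condition like (H2) is necessary. If $r$ is constant and $V=0$, the differences of the phases are conserved and Theorem~\ref{A} fails already for two sites.

Our results do not contain those of \cite{Ar}. The base has no singular set and the roof is bounded. The proof uses that the invariant density is positive, which fails near the equilibrium of a Lorenz flow, and we do not know how to treat lattices of Lorenz attractors. As in \cite{Ar}, we prove upper bounds and not a large deviation principle.

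The arguments for coupled maps use norms built on $L^1$ or $L^\infty$, which behave well in infinite products. For flows one cannot expect a spectral gap in such norms (compare \cite{MPT}). There is a gap in the Sobolev space $H^1$, but a small coupling changes $L^2$ norms by a factor exponential in the number of sites. We use the $H^1$ estimate only for one site, to show that the Markov chain of backward orbits contracts the Wasserstein distance $W_2$ to equilibrium. This can be applied conditionally on all the other sites, provided that the density of $\lambda_t$ is weakly interacting. The resulting loss of memory is uniform in the starting point, and it implies in turn that the density stays weakly interacting.

Several ingredients are known. The $H^1$ estimate is a version of Tsujii's theorem \cite{Ts}, which we prove in our setting by the div-curl argument of Murat and Tartar \cite{Mu}. Coupling one site at a time is Dobrushin's method \cite{Db}, used with quadratic cost by Marton \cite{Ma}. We use Peyre's comparison between $W_2$ and $H^{-1}$ \cite{Pe}, and the martingale approach to concentration of \cite{CMS}. The passage from flows to semiflows uses Williams' branched manifolds \cite{Wi} and the smoothness of the stable foliation under strong dissipation, as in \cite{ABuV}.

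Section~\ref{ex} contains examples and deduces Corollary~\ref{E}. Section~\ref{dens} studies one step of the evolution of densities. In Section~\ref{ld} we state the loss of memory and derive Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C} from it. Section~\ref{one} treats a single semiflow, and Section~\ref{loss} proves the loss of memory.

Rescaling time, we assume $\min r\ge2$. We put $\ell=\max r+2$ and $\Sigma[a,b]=M\times[a,b]$.

\section{Examples of application}\label{ex}

\subsection{Semiflows over expanding maps}

A $C^\infty$ expanding map has a positive smooth invariant density and satisfies (H1). Suppose $f^*\beta-\beta=dr$. For any backward orbit $x=x_0,x_1,\dots$, with $x_n$ regarded as a local function of $x$, iteration gives
\begin{equation}\label{beta}
\beta(x)=\sum_{n\ge1}dr(x_n)\,Dx_n .
\end{equation}
So $\beta$ is locally a uniform limit of exact forms, and hence closed. Its cohomology class is fixed by $f^*$ and therefore vanishes. Thus $\beta=db$, and $r-b\circ f+b$ is constant. For instance $f(x)=2x$ and $r(x)=3+\cos2\pi x$ satisfy (H2), since $r$ has different averages on the orbits $\{0\}$ and $\{1/3,2/3\}$.

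\subsection{Semiflows over maps with saddles}

Let $q=2$ and let $N$ be a large integer. Let $g$ be the time one map of the Hamiltonian $\log(2N)\,x^1x^2\,\zeta(\log|x|)$. The cutoff $\zeta$ equals $1$ near $-\infty$, vanishes for $|x|\ge1/(4N)$, and varies so slowly that $\|Dg^{-1}\|\le N^{5/4}$. Then $f=Ng$ preserves area. At most one preimage of any point lies in $\{|x|<1/(4N)\}$, so the sum in (H1) with $n=1$ is at most $N^{-1}+N^{-4}$.

The origin is a saddle of $f$, with eigenvalues $2N^2$ and $1/2$, and $f$ also has repelling fixed points. The suspension therefore has closed orbits of different indices. Condition (H2) holds whenever two backward orbits of one point, both with $\sum\|Dx_n\|<\infty$, give different values in \eqref{beta}. Taking a repelling fixed point and an orbit homoclinic to it, we see that this happens for an open and dense set of roofs.

\subsection{Solenoidal attractors}\label{sol}

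We deduce Corollary~\ref{E}, using Subsection~\ref{conv} and Section~\ref{ld}.

\emph{Charts.} Let $\zeta$ increase smoothly from $0$ to $1$ on $[-2,-1]$, with $\zeta'\le2$, and let $\mathbb D=\{|y|\le16\}$. Write $[x,s,y]$ for points of the suspension of $F$. For $0\le s\le r(x)$, $y\in\mathbb D$ and $\sigma=\varkappa(s-r(x))$ put
\[
\iota(x,s,y)=\big[fx,\ s-r(x),\ e^\sigma y+(1-\zeta(\sigma))\mathbf e(x)\big].
\]
Near $s=0$ this equals $[x,s,e^{\varkappa s}y]$, and near $s=r(x)$ it is the same expression evaluated at $G(x,s)$. So $\iota$ extends to a $G$-invariant local diffeomorphism on $\Sigma_+\times\mathbb D$. Let $U$ be its image. In these charts the flow is
\[
\dot w=\partial_s,\qquad\dot y=-\varkappa(y-b(w)),
\]
where $b$ is the smooth function on $M_r$ given by $e^{-\sigma}\zeta'(\sigma)\mathbf e(x)$. Since $|b|<15$, the region $U$ is trapping. A coupling lifts to a $G_j$-invariant field $V=(V^w,V^y)$ on $(\Sigma_+\times\mathbb D)^\Lambda$. Denote the coupled flow by $\tilde X^t$, put $\epsilon=\|V\|_6$, and let $\Lambda$ be finite for now.

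\emph{The stable bundle.} We look for an invariant field of planes $\{(\Xi v,v)\}$ by the graph transform, as in \cite{HPS}. Write $D\tilde X^\tau$ in blocks $A_{11},A_{12},A_{21},A_{22}$. In the norm $\|\cdot\|_5$,
\[
A_{11}=I+O_\tau(\epsilon),\quad A_{12}=O_\tau(\epsilon),\quad A_{21}=O_\tau(1),\quad A_{22}=e^{-\varkappa\tau}I+O_\tau(\epsilon).
\]
Pulling back a $G_j$-invariant plane field gives the transformation
\[
\Xi\mapsto(A_{11}-\Xi'A_{21})^{-1}(\Xi'A_{22}-A_{12}),\qquad\Xi'=\Xi\circ\tilde X^\tau .
\]
There is $a=a(f,r)$ such that the norms of invariant objects at heights up to $\tau+\ell$ are at most $Ce^{a\tau}$ times their norms on the fundamental domain. By the chain rule $\|\Xi'\|_5\le C_\varkappa e^{6a\tau}\|\Xi\|_5$ for small $\epsilon$.

Take $\varkappa>6a+2$, then $\tau$ large, then $\epsilon$ small. The transformation preserves a $\|\cdot\|_5$-ball of radius $C\epsilon$, and it contracts a fixed $\|\cdot\|_0$-ball. By Arzel\`a--Ascoli its fixed point satisfies $\|\Xi\|_4\le C\epsilon$, and by uniqueness the plane field is invariant for all times. In the maximum norm over sites, $D\tilde X^\tau$ contracts its vectors by the factor $2e^{-\varkappa\tau}$, and the inverse of the induced map on the normal bundle has norm at most $Ce^{a\tau}$. The Frobenius tensor is bounded and invariant, so it vanishes. The plane field is thus tangent to a foliation.

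\emph{The quotient.} Every point of $U^\Lambda$ has a lift $z$ with heights in $[1,1+\ell]$. The leaf through $z$ is a graph over $\mathbb D^\Lambda$ with slope at most $C\epsilon$. Let $(\pi z,0)$ be its intersection with $\{y=0\}$. The map $\pi$ commutes with the $G_j$, and it projects $\tilde X^t$ to the coupled semiflow $X^t$ with coupling
\[
\bar V(w)=V^w(w,0)-\Xi(w,0)\big(\varkappa b(w)+V^y(w,0)\big),\qquad\|\bar V\|_4\le C\epsilon .
\]
So Theorems~\ref{A} and~\ref{B} apply to $X^t$. The map $\pi(\cdot,y)$ is $C^1$-close to the identity in the maximum norm. It is therefore injective, with Jacobian at least $2^{-(q+1)|\Lambda|}$, and $\pi$ sends volume to a measure bounded by $C^{|\Lambda|}\lambda$.

\emph{Conclusion.} For an observable $\psi$ on $U^\Lambda$ let $\psi^\tau(w)=\psi(\tilde X^\tau(w,0))$. This is an observable on $M_r^\Lambda$, with $|\psi^\tau|_1\le Ce^{C\tau}|\psi|_1$. Contraction along the leaves gives
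\begin{equation}\label{shadow}
\big|\psi(\tilde X^{t+\tau}z)-\psi^\tau(X^t\pi z)\big|\le Ce^{-\tau}|\psi|_1 .
\end{equation}
Take $\tau$ to be a small multiple of $t$. Then Theorem~\ref{B} shows that $\tilde X^t_*(\lambda\times\delta_0)$ converges exponentially fast to an invariant measure, and that this measure has exponential decay of correlations in time. Decay in space follows as in Subsection~\ref{corr}, since $\lambda\times\delta_0$ is a product measure.

For item 2, fix $\tau$ so that the right side of \eqref{shadow} is less than $\delta/8$ for each $\psi_j$, and apply Theorem~\ref{A} to the family $(\psi_j^\tau)$. Infinite $\Lambda$ is treated as in Subsection~\ref{inf}. For item 3, the image under $\pi$ of the lift of $\nu_E$ has relative entropy $O(|E|)$ with respect to $\lambda_E$. The proof of Corollary~\ref{C} applied to $\psi^\tau$ then shows that $\limsup_t|\tilde X^t_*\nu(\psi)-\mu(\psi)|\le Ce^{-\tau}|\psi|_1$ for every $\tau$. \qed

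\section{Densities for the coupled semiflow}\label{dens}

Until Subsection~\ref{inf} the set $\Lambda$ is finite. We write $\epsilon$ for an upper bound of $\|V\|_4$, and $m$ also for the product measure on $\Sigma^\Lambda$. We shall choose a large time $T\ge4\ell$. Constants $C$ do not depend on $T$, constants $C_T$ may, and neither depends on $\Lambda$ or $V$. The number $\epsilon$ is chosen last, so that $C_T\epsilon$ is as small as needed.

\subsection{Conventions}\label{conv}

The norms \eqref{norm} extend to arrays with several indices, the extra indices being counted like those of the derivatives. They are sums over translation classes of tuples of sites, so no index is privileged. The diameter of a union of two intersecting sets is at most the sum of their diameters, so contraction along an index is submultiplicative. Hence the Leibniz and chain rules, Neumann series and Gronwall's lemma give bounds independent of $\Lambda$; compare \cite{FLM}.

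Let $S^t$ be the translation of all heights by $t$, and put
\[
L=T+\ell+2,\qquad K=\Sigma[0,L].
\]
We lift $X^t$ to $\Sigma_+^\Lambda$, where it is injective and commutes with the $G_j$. For $0\le\tau\le T$ and at heights up to $2L$,
\begin{equation}\label{theta}
X^\tau=S^\tau\circ\Theta_\tau,\qquad\|\Theta_\tau-\mathrm{id}\|_4\le C_T\epsilon ,
\end{equation}
and the same bound holds for the inverse where it is defined. The density $J$ of $X^\tau_*m$ with respect to $m$ satisfies $\log J=\sum_aJ_a$, with $\|(J_a)\|_3\le C_T\epsilon$.

Write $D_iu=\sup|\partial_iu|$ and $D_{ij}u=\sup|\partial_i\partial_ju|$. The suprema are over $K^\Lambda$ unless another domain is specified. Iterating the bound for time one, we obtain for an observable $\psi$ depending on the sites in $A$
\begin{equation}\label{speed}
\sum_ie^{\dist(i,A)}D_i(\psi\circ X^t)\le C_Te^{Ct}|\psi|_1 .
\end{equation}

\subsection{Backward orbits of the base}

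Let $x=x_0,x_1,\dots$ be the Markov chain that moves from a point to its preimage $y$ with probability $p_1(y)$. Each $x_n$ is locally a smooth function of $x$. Put
\[
\Gamma=1+\sum_{n\ge1}\sum_{a=1}^3\|D^ax_n\|^{1/a},\qquad\cL u(x)=\EE_xu(x_1).
\]

\begin{lemma}\label{base}
There is $\sigma<1$ such that $\EE_x\|Dx_n\|^4\le C\sigma^n$, and $\EE_x\Gamma^4\le C$. For smooth $u$ we have $\cL^nu\to\int u\rho$ uniformly. In particular $f$ is mixing, and a non-empty closed set containing its preimage equals $M$.
\end{lemma}

\begin{proof}
The first bound follows from (H1) and the Markov property. By the chain rule, $\|D^ax_n\|$ is bounded by a sum of $O(n^a)$ products. Each product has at most $a$ factors. They are norms of first derivatives over consecutive time intervals that fill $[0,n]$, raised to powers between $1$ and $a$. By the Markov property the moment of order $4/a$ of such a product is exponentially small. This gives the second bound.

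It follows that the functions $\cL^nu$ are uniformly Lipschitz. Their $L^2(\rho)$ norms decrease, so a limit point $v$ satisfies $\|\cL^kv\|_2=\|v\|_2$ for all $k$. This means $v=(\cL^kv)\circ f^k$, and hence $\cL^kv(x)=v(x_k)$ for every branch. The Lipschitz constant of $\cL^kv$ then tends to zero. As $\osc v=\osc\cL^kv$, the function $v$ is constant.
\end{proof}

On $\Sigma$ put $\cL u(z)=\sum_{Gy=z}p_1(y)u(y)$, where $p_n$ depends only on the first coordinate. Then $G_*(um)=(\cL u)m$. For $u$ vanishing at large heights let
\[
\cA u=\sum_{k\ge0}\cL^ku .
\]
If $G^ky=z$, the derivatives of order $a\le3$ of $y$ and of $\log p_k(y)$ with respect to $z$ are at most $C\Gamma(y)^a$. Here $\Gamma(y)$ is the sum $\Gamma$ truncated at $n=k$. A backward orbit visits a slab $\Sigma'=\Sigma[c,c+3\ell]$ a bounded number of times. So, uniformly in $z$ and $c$,
\begin{equation}\label{slab}
\sum_{k\ge0}\ \sum_{y\in\Sigma',\ G^ky=z}p_k(y)\,\Gamma(y)^4\le C .
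\end{equation}

\subsection{Harmonic functions and the transfer operator}

Fix a smooth non-decreasing function $\eta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\eta_c(x,s)=\eta(s-c)$ and $\chi_c=\eta_c-\eta_c\circ G$. Then $\chi_c\ge0$ is supported in $\Sigma[c,c+\ell-1]$, and $\sum_{k\ge0}\chi_c\circ G^k=1$ at heights at least $c+1$. For any $\tilde\eta$ equal to $1$ at large heights, telescoping gives
\begin{equation}\label{tele}
\cA\big((\tilde\eta-\tilde\eta\circ G)\phi\big)=(1-\tilde\eta\circ G)\phi+\cA\big((1-\tilde\eta)(\cL\phi-\phi)\big).
\end{equation}
So at heights at most $c$ the operator $P_cu=\cA(\chi_cu)$ is a Markov operator, and $P_c\phi=\phi$ if $\cL\phi=\phi$.

Call a function $\phi$ on $\Sigma_+^\Lambda$ \emph{harmonic} if $\cL_j\phi=\phi$ for every $j$, that is, if $\phi m$ is invariant under every $G_j$. A harmonic function is determined by its values at large heights. Its product with an observable is harmonic.

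The set $X^t(\Sigma_+^\Lambda)$ contains all points with large enough heights, since a site crosses at most $t+1$ fundamental domains in time $t$. On this set the density of $X^t_*(\phi m)$ is harmonic. Let $\cP_t\phi$ be its harmonic extension. These operators form a semigroup.

For an observable $\psi$ let $\langle\psi,\phi\rangle$ be the integral of $\psi\phi\,m$ over the product of the fundamental domains. It equals $\int\psi\phi\chi\,dm$ for every bounded compactly supported $\chi$ on $\Sigma_+^\Lambda$ such that $\sum_{k\in\mathbb N^\Lambda}\chi\circ G^k=1$ at large heights. Indeed, for $\chi'=\prod_j\chi_c(w_j)$ with $c$ large,
\[
\int\psi\phi\chi'\,dm=\sum_k\int\psi\phi\chi'\,(\chi\circ G^k)\,dm=\int\psi\chi\,P_c^{\otimes\Lambda}\phi\,dm=\int\psi\phi\chi\,dm .
\]
Using this with $\chi'$ and with $\chi'\circ X^t$, we get $\langle\psi,\cP_t\phi\rangle=\langle\psi\circ X^t,\phi\rangle$. In particular
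\[
h_t=\cP_t1=e^{H_t}
\]
is the density of $\lambda_t$ with respect to $\lambda$. Differentiating in $t$,
\begin{equation}\label{dt}
\partial_tH_t=\sum_lu_{l,t},\qquad u_{l,t}=\cP_t(-\operatorname{div}_mV_l)/h_t .
\end{equation}
Here $V_l$ is regarded as a vector field with one non-zero component. It is invariant under the $G_j$, so its divergence is harmonic.

\subsection{One step estimates}

A \emph{weight} is an even submultiplicative function $\omega$ on $\ZZ^d$ with $1\le\omega(n)\le e^{|n|}$. Put
\begin{gather*}
[H]_\omega=\sup_i\Big(D_iH+\sum_j\omega(i-j)D_{ij}H\Big),\qquad|u|_{l,\omega}=\sum_i\omega(i-l)D_iu,\\
N_k(\phi|h)=\sup_{|\alpha|\le k}\sup|\partial^\alpha\phi|/h ,
\end{gather*}
where $\alpha$ may involve any sites.

Let $h>0$ be harmonic and $0\le\tau\le T$. On $K^\Lambda$ define the Markov operator
\[
Qu=\frac{P_L^{\otimes\Lambda}\big(J\cdot(uh)\circ X^{-\tau}\big)}{\cP_\tau h}.
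\]
For harmonic $\phi$ we have $Q(\phi/h)=\cP_\tau\phi/\cP_\tau h$. The operator uses only values at heights in $[0,L+\ell+1-\tau]$. In the next lemma the norms of $h$, $u$ and $\phi$ are taken over these heights, and those of their images over $K^\Lambda$. For $\tau=T$ these heights lie in $[0,2\ell+3]$, hence in $K$.

\begin{lemma}\label{step}
There are $\gamma_0,C_1>0$, independent of $T$ and of the weight $\omega$, such that if $[\log h]_\omega\le\gamma_0$ then:
\begin{enumerate}
\item[(a)] $[\log\cP_\tau h]_\omega\le C_1[\log h]_\omega+C_T\epsilon$;
\item[(b)] $|Qu|_{l,\omega}\le C_1|u|_{l,\omega}$;
\item[(c)] $Qe^u\le\exp\big(Qu+C_1\sum_i(D_iu)^2\big)$;
\item[(d)] $N_k(\cP_\tau\phi|\cP_\tau h)\le C_1N_k(\phi|h)$ for $k=2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{theta} and the chain rule, composition with $X^{-\tau}$ and multiplication by $J$ change these norms by bounded factors and add at most $C_T\epsilon$ to $[\log h]_\omega$. It remains to study $P_L^{\otimes\Lambda}$ acting on $e^H$, where $H$ is defined on $\Sigma[L,L+\ell]^\Lambda$ and $[H]_\omega\le C\gamma_0$.

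By \eqref{slab} and $P_L1=1$, the derivatives of $P_Lv$ of order $1$ and $2$ are bounded by $C\|\nabla v\|_{C^0}$ and $C\|\nabla v\|_{C^1}$ respectively. Apply $P_L$ at one site $a$, and put $e^{H'}=P_Le^H$ and $u'=P_L(e^Hu)/e^{H'}$. The oscillation of $H$ in the variable $a$ is bounded. For $i\ne a$, the derivative $\partial_iu'$ is the mean of $\partial_iu$ plus the covariance of $u$ and $\partial_iH$. Hence
\[
D_au'\le CD_au,\qquad D_iu'\le D_iu+C\,D_{ia}H\,D_au .
\]
For $j\ne a$ we have $\partial_jH'=(\partial_jH)'$. So, for $i,j\ne a$,
\begin{gather*}
D_aH'\le CD_aH,\quad D_iH'\le D_iH,\quad D_{aa}H'\le C(D_aH+D_{aa}H),\\
D_{aj}H'\le CD_{aj}H,\quad D_{ij}H'\le D_{ij}H+C\,D_{ia}H\,D_{aj}H .
\end{gather*}

Now treat the sites one after another, with the constant $C$ of these inequalities fixed. Let $H^I,u^I$ be the functions obtained after treating the set $I$. Let $\mathsf H=(D_{ij}H)$, and put $c_i=C$ for $i\in I$ and $c_i=1$ otherwise. By induction on $I$,
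\begin{align*}
D_{ij}H^I&\le c_ic_j\Big(1_{i=j\in I}\,D_iH+\sum_{n\ge1}C^{n-1}\sum_{i_1,\dots,i_{n-1}\in I}\mathsf H_{ii_1}\cdots\mathsf H_{i_{n-1}j}\Big),\\
D_iu^I&\le c_i\sum_{n\ge0}C^n\sum_{i_1,\dots,i_n\in I}\mathsf H_{ii_1}\cdots\mathsf H_{i_{n-1}i_n}D_{i_n}u ,
\end{align*}
where $i_0=i$. Indeed, the terms created at the site $a$ are the walks that pass through $a$ exactly once. For small $\gamma_0$ the symmetric matrix $\mathsf D=\sum_{n\ge0}(C\mathsf H)^n$ has $\omega$-weighted row sums at most $2$. This proves (a) and (b).

When the site $a$ is treated, Hoeffding's lemma gives $(e^u)'\le\exp(u'+C(D_au)^2)$. The current value of $D_au$ is at most $\sum_j\mathsf D_{aj}D_ju$, and $\mathsf D$ is bounded on $\ell^2$. This proves (c).

In (d) at most three sites are differentiated. At each of them the differentiated kernel is bounded by $Cp_k(y)\Gamma(y)^3$ on a slab, and $e^H$ varies by a bounded factor in that variable. So (d) follows from \eqref{slab}.
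\end{proof}

The same induction applies when the sites are integrated against $m$ over the fundamental domain. Adding the conditional covariances at the successive sites, we recover F\"ollmer's estimate \cite{Fo} in this form: if $[H]_1\le\gamma_0$ and $e^H\lambda$ is a probability measure, then
\begin{equation}\label{cov}
|\Cov_{e^H\lambda}(u,v)|\le C\sum_{a,i,j}\mathsf D_{ai}\mathsf D_{aj}\,D_iu\,D_jv .
\end{equation}

\section{Large deviations and loss of memory}\label{ld}

The following is the central estimate. It is proved in Section~\ref{loss}.

\begin{proposition}\label{memory}
For every $\vartheta\in(0,1)$ there are $T$ and $\gamma\in(0,\gamma_0]$ such that the following holds for small $\epsilon$. Suppose $[H_\tau]_1\le\gamma$ for $t\le\tau\le t+nT$. Then for every harmonic $C^1$ function $\phi$
\[
\sup_{K^\Lambda}\Big|\frac{\cP_{nT}\phi}{h_{t+nT}}-\langle1,\phi\rangle\Big|\le C_T\,\vartheta^n\sum_iD_i(\phi/h_t).
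\]
\end{proposition}

The point is that $\vartheta$ can be made small while $C_1$ stays fixed. Put $k_*=2d+2$ and $\vartheta_0=12^{-k_*}/2$. We may assume $C_1\ge1$. Fix $\vartheta$ with
\[
C_1^4\,\vartheta^{1/9}\,12^{2d}\le\vartheta_0,
\]
and then fix $T$ and $\gamma$.

\subsection{The density stays weakly interacting}

Consider the weights $\omega_n(j)=e^{|j|/12^n}$ and $\omega_*(j)=(1+|j|/k_*)^{k_*}$.

\begin{proposition}\label{boot}
For small $\epsilon$ we have $[\partial_tH_t]_{\omega_{n+1}}\le C_T\epsilon\vartheta_0^n$ whenever $nT\le t\le(n+1)T$. Moreover $[H_t]_{\omega_*}\le C_T\epsilon\le\gamma$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Assume the first bound for all indices smaller than $n$. Since $H_0=0$, integration gives $[H_t]_{\omega_n}\le C_T\epsilon$ for $t\le nT$. By Lemma~\ref{step}(a), $[H_t]_{\omega_n}\le\gamma$ for $t\le(n+1)T$. Only this last bound is used below, so the constant in the conclusion does not grow with $n$.

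Let $t=\tau+nT$ with $0\le\tau\le T$, and let $u=u_{l,t}$ be as in \eqref{dt}. Apply Lemma~\ref{step} first for the time $\tau$, starting from $h_0=1$, and then $n$ times for the time $T$. Together with Proposition~\ref{memory} this gives, on $K^\Lambda$,
\[
\osc u\le C_T\epsilon\vartheta^n,\qquad D_iu\le\frac{C_T\epsilon C_1^n}{\omega_n(i-l)},\qquad|\partial^\alpha u|\le C_T\epsilon C_1^{4n}\quad(|\alpha|\le3).
\]
The last inequality comes from item (d), applied to the numerator and the denominator of $u$.

Freeze all variables except $w_i$ and $w_j$. On $K^2$ we have the interpolation inequalities
\[
\|\nabla v\|_\infty\le C_T\|v\|_\infty^{1/2}\|v\|_{C^2}^{1/2},\qquad\|\nabla^2v\|_\infty\le C_T\|v\|_\infty^{1/3}\|v\|_{C^3}^{2/3}.
\]
Apply them to $\partial_iu$, to $\partial_ju$, and to $u$ minus a constant. We get
\begin{align*}
D_{ij}u&\le C_T\epsilon C_1^{4n}\min\{\vartheta^{n/3},\ \omega_n(i-l)^{-1/2},\ \omega_n(j-l)^{-1/2}\}\\
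&\le C_T\epsilon C_1^{4n}\,\vartheta^{n/9}\,\omega_n(i-l)^{-1/6}\,\omega_n(j-l)^{-1/6},
\end{align*}
and likewise $D_iu\le C_T\epsilon C_1^{4n}\vartheta^{n/9}\omega_n(i-l)^{-1/6}$. Note that $\omega_{n+1}=\omega_n^{1/12}$. Summing over $j$ and $l$,
\[
[\partial_tH_t]_{\omega_{n+1}}\le C_T\epsilon C_1^{4n}\vartheta^{n/9}12^{2dn}\le C_T\epsilon\vartheta_0^n .
\]
This closes the induction. The last assertion follows by integration, because $\omega_*\le12^{k_*(n+1)}\omega_{n+1}$.
\end{proof}

From now on $T$ is fixed, and we write $C$ for $C_T$.

\subsection{Decay of correlations}\label{corr}

We prove Theorem~\ref{B} for finite $\Lambda$. Changing one coordinate changes $H_t$ by at most $C\epsilon\le\log2$. So the bound in item 1 holds for every $\lambda_t$. By \eqref{cov} and Proposition~\ref{boot},
\[
\Big|\frac d{dt}\lambda_t(\psi)\Big|=|\Cov_{\lambda_t}(\psi,\partial_tH_t)|\le Ce^{-ct}|\psi|_1 .
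\]
Hence $\lambda_t$ converges to an invariant measure $\mu$, and items 1 and 2 hold.

Proposition~\ref{memory} with $\phi=\psi h_{t'}$ gives
\[
|\Cov_{\lambda_{t'}}(\psi,\varphi\circ X^{nT})|\le C\vartheta^n|\psi|_1\sup|\varphi|.
\]
Replace $\varphi$ by $\varphi\circ X^{t-nT}$, with $n$ the integer part of $t/T$, and let $t'\to\infty$. This gives decay in time.

For decay in space let $R=\dist(A,A')$. By item 2 and \eqref{speed}, replacing $\mu$ by $\lambda_{t'}$ changes the covariance in item 3 by at most $Ce^{Ct-ct'}|\psi|_1|\varphi|_1$. By \eqref{cov} with $H=0$ and by \eqref{speed},
\[
|\Cov_\lambda(\psi\circ X^{t'},\varphi\circ X^{t+t'})|\le Ce^{C(t+t')-R}|\psi|_1|\varphi|_1 .
\]
Fix a small $a>0$. If $t\le a^2R$ take $t'=aR$, and otherwise use the decay in time. This proves item 3.

\subsection{Large deviations}

Let $\|\psi\|_2\le1$, and let $a_j(t)$ be bounded measurable functions with compact support in $[0,\infty)$. Put $I=\sum_j\int a_j(t)\,\psi_j\circ X^t\,dt$. We claim that
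\begin{equation}\label{gauss}
\log\int e^{I-\lambda(I)}\,d\lambda\le C\sum_j\int a_j(t)^2\,dt .
\end{equation}

Write $I=\sum_n\Psi_n\circ X^{nT}$, where
\[
\Psi_n=\sum_j\Psi_{n,j},\qquad\Psi_{n,j}=\int_0^Ta_j(nT+\tau)\,\psi_j\circ X^\tau\,d\tau .
\]
Let $\alpha_{n,j}$ be the $L^2$ norm of $a_j$ on $[nT,(n+1)T]$. Let $Q_n$ be the operator of Lemma~\ref{step} for $h=h_{nT}$ and $\tau=T$.

Consider $u=Q_{n+k-1}\cdots Q_n\Psi_{n,j}$. Since $[H_t]_{\omega_*}\le\gamma$, we have $N_2(h_t|h_t)\le C$ for all $t$. By Lemma~\ref{step}(b),(d), both $|u|_{j,\omega_*}$ and the derivatives of $u$ of order at most two are bounded by $CC_1^k\alpha_{n,j}$. By Proposition~\ref{memory}, $\osc u\le C\vartheta^k\alpha_{n,j}$. Interpolating as before,
\[
D_iu\le CC_1^k\alpha_{n,j}\min\{\vartheta^{k/2},\omega_*(i-j)^{-1}\}\le C2^{-k}(1+|i-j|)^{-d-1}\alpha_{n,j}.
\]
Define $v_0=\Psi_0$ and $v_{n+1}=\Psi_{n+1}+Q_nv_n$. By Young's convolution inequality,
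\[
\sum_{n,i}(D_iv_n)^2\le C\sum_{n,j}\alpha_{n,j}^2 .
\]
Define also $F_0=e^{\Psi_0}$ and $F_{n+1}=e^{\Psi_{n+1}}Q_nF_n$. The functions $F_nh_{nT}$ are restrictions of harmonic functions, and $\lambda(e^I)=\langle1,F_nh_{nT}\rangle$ for large $n$. By Lemma~\ref{step}(c),
\[
F_n\le\exp\Big(v_n+C_1\sum_{k<n}\sum_i(D_iv_k)^2\Big).
\]
Finally $v_n\to\lambda(I)$ uniformly, by Proposition~\ref{memory}. This proves \eqref{gauss}.

Translating the $a_j$ to large times, we see that \eqref{gauss} also holds for $\mu$. Now take $a_j=\pm a1_{[0,t]}$ for $j\in E$ and $a_j=0$ otherwise. Apply Chebyshev's inequality and optimize in $a$. This gives the bound of Theorem~\ref{A} for $\mu$, and the bound for $\lambda$ with the average centered at its $\lambda$-mean. By item 2 of Theorem~\ref{B}, that mean differs from the $\mu$-mean by at most $C/t$. This proves Theorem~\ref{A} for finite $\Lambda$.

\subsection{Infinite lattices}\label{inf}

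Let $\Lambda$ be infinite. At bounded heights the vector field is Lipschitz in the maximum norm, so $X^t$ is well defined. For finite $\Lambda'\subset\Lambda$, freeze the coordinates outside $\Lambda'$ at a fixed point, both in $V$ and in the observables. This does not increase their norms. By Gronwall's lemma the $i$th coordinates of the two evolutions differ at time $t$ by at most $C_te^{-\dist(i,\Lambda\setminus\Lambda')}$.

So $X^t$ is continuous in the product topology. The convergence in item 2 of Theorem~\ref{B} is uniform in $\Lambda'$, hence the limits in $t$ and in $\Lambda'$ exist and commute. All our estimates, including \eqref{gauss}, pass to the limit. This completes the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\psi$ be a smooth observable depending on finitely many sites, and let $\psi_j$ be its translates. Take the finite system on a cube $E$, with $a_j=a$ for all $j$. The entropy inequality and \eqref{gauss} give
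\[
\nu_E(I)-\lambda_E(I)\le|E|\Big(\mathsf h(\nu)+C_\psi\int a^2\Big).
\]
Divide by $|E|$ and let $E$ grow. By translation invariance and the approximation above, the left side tends to $\int a(t)\,e(t)\,dt$, where $e(t)=X^t_*\nu(\psi)-\lambda_t(\psi)$. Since $a$ is arbitrary,
\[
\int_0^\infty e(t)^2\,dt\le4C_\psi\mathsf h(\nu).
\]
The function $e$ is Lipschitz, so it tends to zero. Finally $\mu$ is translation invariant, and $\mathsf h(\mu)\le\log2$ by Theorem~\ref{B}.
\end{proof}

\section{Contraction for a single semiflow}\label{one}

\subsection{Slopes of backward orbits}

For the backward chain started at $x$ put $\beta_k=\sum_{n=1}^kdr(x_n)Dx_n$. By Lemma~\ref{base} this converges in $L^4$, uniformly in $x$, to a random covector $\beta_\infty$. Its law $\varsigma_x$ depends continuously on $x$.

\begin{lemma}\label{atoms}
The measures $\varsigma_x$ have no atoms.
\end{lemma}

\begin{proof}
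Otherwise, by tightness and upper semicontinuity, $\varsigma_x(\{\beta\})$ attains a positive maximum on a compact set $Z$ of pairs $(x,\beta)$. By the Markov property,
\[
\varsigma_x(\{\beta\})=\sum_{fy=x}p_1(y)\,\varsigma_y\big(\{\beta Df(y)-dr(y)\}\big).
\]
So if $(x,\beta)\in Z$, then $(y,\beta Df(y)-dr(y))\in Z$ for every preimage $y$ of $x$. Iterating, $|\beta-\beta_k|\le C\|Dx_k\|$ along every backward orbit. Hence $\beta_\infty=\beta$ almost surely, and the maximum is $1$.

The projection of $Z$ to $M$ is closed and contains its preimage, so it is $M$ by Lemma~\ref{base}. Thus $Z$ is the graph of a continuous form with $f^*\beta-\beta=dr$. This contradicts (H2).
\end{proof}

\subsection{A Sobolev estimate}

For $\tau\ge\ell+1$ let $\Sigma_\tau=\Sigma[-\tau-1,-\tau+\ell+1]$ and
\[
\varpi(\tau)=\sup\big\{\|\cA u\|_{H^1(\Sigma_\tau)}:\ \supp u\subset\Sigma[0,\ell+1],\ m(u)=0,\ \|u\|_{H^1}\le1\big\}.
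\]

\begin{proposition}\label{sob}
The function $\varpi$ is bounded and tends to zero at infinity.
\end{proposition}

\begin{proof}
Put $v=(\cA u)\circ S^{-\tau}$ and $W=\cA(|u|^2+|\nabla u|^2)\circ S^{-\tau}$. Both are fixed by $\cL$ at heights less than $\tau$. By \eqref{slab} and the Cauchy--Schwarz inequality, $|v|^2+|\nabla v|^2\le CW$. The integral of $W$ over a slab of bounded height is bounded. So $\varpi$ is bounded. Also, for every compact set $O$ and every $k$, once $\tau$ is large,
\begin{equation}\label{energy}
\int_O\cL^k(|\nabla v|^2)\,dm\le C_O .
\end{equation}

Over a small ball label the inverse branches of $G^k$ by $a$, with weights $p_a$. Let $v_a$ and $n_a$ be the compositions of $v$ and of $|\nabla v|$ with the branch $a$. Let $\beta_a$ and $d_a$ be the values of $\beta_k$ and of $\|Dx_k\|$ on this branch. Then
\begin{equation}\label{cone}
|\partial_sv_a|\le n_a,\qquad\partial_xv_a=\beta_a\,\partial_sv_a+e_a,\qquad|e_a|\le d_an_a .
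\end{equation}
By Lemma~\ref{base} and \eqref{energy}, the $L^2$ norm of $\sum_ap_a|e_a|$ is at most $C\sigma^{k/4}$.

\emph{Step 1: $v\to0$ in $L^2_{\rm loc}$ as $\tau\to\infty$, uniformly in $u$.} The maps $u\mapsto v$ are uniformly bounded from $L^2$ to $L^2_{\rm loc}$. By Rellich's theorem it is enough to treat a fixed $u$. Let $\mathcal V=\cL(v^2)-v^2$. It is non-negative, and it vanishes only where $v$ takes the same value at all the preimages of the point. For $c'<c<\tau-\ell$,
\[
\int(\chi_c-\chi_{c'})v^2\,dm=\int(\eta_{c'}-\eta_c)\,\mathcal V\,dm\ge0 .
\]
The integral $\int\chi_cv^2\,dm$ depends only on $\tau-c$. So it is monotone and converges as $\tau\to\infty$, to a limit independent of $c$.

It follows that every limit point of $v$ in $L^2_{\rm loc}$ has $\mathcal V=0$ and is therefore $G$-invariant. It lies in $H^1_{\rm loc}$ and satisfies \eqref{energy}. For this limit $v_a=v$, and letting $k\to\infty$ in \eqref{cone} gives $\partial_xv=\beta_\infty\partial_sv$ almost surely, at almost every point. By Lemma~\ref{atoms} the limit is constant. The constant is $\int\chi_0v\,dm=m(u)=0$.

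\emph{Step 2: $\nabla v\to0$ in $L^2_{\rm loc}$, uniformly in $u$.} Fix $k$ and put $\alpha_a=(\beta_a,1)$. Since $v=\sum_ap_av_a$,
\[
\nabla v=\sum_ap_a\alpha_a\,\partial_sv_a+\sum_ap_a(e_a,0)+\sum_av_a\nabla p_a .
\]
The second sum has norm at most $C\sigma^{k/4}$, and the third tends to zero by Step 1. The square of the first is
\[
\sum_{a,a'}p_ap_{a'}\,(\alpha_a\cdot\alpha_{a'})\,\partial_sv_a\,\partial_sv_{a'} .
\]
Let $b=\beta_a-\beta_{a'}$ and
\[
\mathcal J=\partial_xv_a\,\partial_sv_{a'}-\partial_sv_a\,\partial_xv_{a'}=\partial_x(v_a\partial_sv_{a'})-\partial_s(v_a\partial_xv_{a'}).
\]
By Step 1, $\mathcal J\to0$ in the sense of distributions. By \eqref{cone}, for every $\delta>0$,
\[
\Big|\partial_sv_a\,\partial_sv_{a'}-\frac{b\cdot\mathcal J}{\delta^2+|b|^2}\Big|\le\Big(\frac{\delta^2}{\delta^2+|b|^2}+\frac{d_a+d_{a'}}\delta\Big)n_an_{a'} .
\]
Integrate against a smooth cutoff supported in the ball. The terms with $\mathcal J$ tend to zero as $\tau\to\infty$. For the remaining terms use the Cauchy--Schwarz inequality in $(a,a')$, the bound \eqref{energy}, and the fourth moments of $\alpha_a$ and $d_a$. Their sum is at most
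\[
C\sup_x\Big(\sum_{a,a'}p_ap_{a'}\frac{\delta^2}{\delta^2+|\beta_a-\beta_{a'}|^2}\Big)^{1/4}+\frac{C\sigma^{k/4}}\delta .
\]
As $k\to\infty$ the inner sum converges uniformly to
\[
\iint\frac{\delta^2}{\delta^2+|\beta-\beta'|^2}\,d\varsigma_x(\beta)\,d\varsigma_x(\beta').
\]
This tends to zero with $\delta$, uniformly in $x$, by Lemma~\ref{atoms} and Dini's theorem.
\end{proof}

\subsection{From the Sobolev estimate to transport}

Let $W_2(\nu,\nu')^2$ be the least value of $\EE|Y-Y'|^2$ over pairs with laws $\nu$ and $\nu'$. We use the following inequality of Peyre \cite[Theorem 1]{Pe}, valid for probability measures on a connected Riemannian manifold:
\begin{equation}\label{peyre}
W_2(\nu',\nu)\le2\sup\Big\{|\nu'(u)-\nu(u)|:\ u\in C^1,\ \int|\nabla u|^2\,d\nu\le1\Big\}.
\end{equation}

Fix $B>0$. A function $g\ge0$ is \emph{admissible} if:
\begin{itemize}
\item $g$ is supported in $\Sigma[0,\ell+1]$, $m(g)=1$, and $\sqrt g$ is $B$-Lipschitz;
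\item $\cA g\ge1/B$ at all heights $s\le0$;
\item $\operatorname{Var}_{gm}(u)\le B\int|\nabla u|^2g\,dm$ for all $u\in C^1$.
\end{itemize}
At heights $s\le0$ it defines the Markov kernel $P^gu=\cA(gu)/\cA g$. For $\tau\ge\ell+1$ this kernel sends the probability measure $\chi_{-\tau}(\cA g)\,m$ to $gm$.

\begin{lemma}\label{transport}
There is a bounded function $\kappa$ on $[\ell+1,\infty)$, tending to zero at infinity, with the following property. Let $g$ be admissible and let $\xi$ have law $\chi_{-\tau}(\cA g)\,m$. On the same probability space let $\xi'$ be any random point of $\Sigma[-\tau,-\tau+\ell]$, and let $g'$ be any random admissible function. Given these, draw $Y'$ from $P^{g'}(\xi',\cdot)$. Then
\[
W_2(\law Y',gm)^2\le\kappa(\tau)\,\EE|\xi-\xi'|^2+C\,\EE\big\|\sqrt g-\sqrt{g'}\big\|_\infty^2 .
\]
The function $\kappa$ and the constant $C$ depend only on $f$, $r$ and $B$.
\end{lemma}

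\begin{proof}
Let $\delta>0$ be small and $R=|\xi-\xi'|$. Choose $\xi''$ uniformly in the ball of radius $\delta R$ about $\xi'$, and draw $Y''$ from $P^g(\xi'',\cdot)$.

\emph{Step 1: the law of $Y''$.} Let $u\in C^1$ satisfy $m(gu)=0$ and $\int|\nabla u|^2g\,dm\le1$. Since $|\nabla g|^2\le Cg$, the Poincar\'e inequality gives $\|gu\|_{H^1}\le C$. The function $\cA g$ is uniformly Lipschitz by \eqref{slab}, and it is bounded below on $\Sigma_\tau$. So $\mathcal U=P^gu$ satisfies $\|\nabla\mathcal U\|_{L^2(\Sigma_\tau)}\le C\varpi(\tau)$.

The slab $\Sigma_\tau$ is convex. Integrating $\nabla\mathcal U$ along the segments from $\xi$ to the points of the ball, we get
\[
\EE\big[\,|\mathcal U(\xi'')-\mathcal U(\xi)|\ \big|\ \xi,\xi'\big]\le C_\delta R\,\mathcal M(1_{\Sigma_\tau}|\nabla\mathcal U|)(\xi),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The density of $\xi$ is bounded and $\EE\,\mathcal U(\xi)=0$. By the Cauchy--Schwarz and maximal inequalities, $|\EE u(Y'')|\le C_\delta\varpi(\tau)(\EE R^2)^{1/2}$. By \eqref{peyre},
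\begin{equation}\label{first}
W_2(\law Y'',gm)^2\le C_\delta\,\varpi(\tau)^2\,\EE R^2 .
\end{equation}

\emph{Step 2: comparison of the kernels.} Put $\Delta=|\xi'-\xi''|+\|\sqrt g-\sqrt{g'}\|_\infty$. Lifting the segment from $\xi''$ to $\xi'$ matches their preimages under all the maps $G^k$. Call the matched pairs $y_a'',y_a'$, and let $q_a'',q_a'$ be their probabilities under the two kernels.

Let $\mathcal F$ be a bounded Lipschitz function on $\Sigma$. By \eqref{slab}, the vector $\big(\sqrt{p_k(y_a)g(y_a)}\,\mathcal F(y_a)\big)_a\in\ell^2$ moves with bounded speed along the segment. Replacing $g$ by $g'$ moves it by at most $C\|\sqrt g-\sqrt{g'}\|_\infty$. The normalizing factors are bounded below. Take first $\mathcal F=1$, and then the coordinates of a bi-Lipschitz embedding of $\Sigma[0,\ell+1]$ in a Euclidean space. We obtain
\[
\sum_a\big(\sqrt{q_a'}-\sqrt{q_a''}\big)^2\le C\Delta^2,\qquad\sum_{a:\,q_a'>0}q_a''\,|y_a'-y_a''|^2\le C\Delta^2 .
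\]
Put $\varrho_a=\min\{q_a'/q_a'',2\}$ when $q_a''>0$, and $\varrho_a=0$ otherwise. The first inequality implies
\[
\sum_a(q_a'-\varrho_aq_a'')\le C\Delta^2,\qquad\sum_a(\varrho_a-1)^2q_a''\le C\Delta^2 .
\]

\emph{Step 3: reweighting.} Let $a$ be the random branch for which $Y''=y_a''$. Enlarge the probability space by a variable $Y$ of law $gm$, optimally coupled with $Y''$. Weight the probability by $\varrho_a$.

Under the weighted measure, the law of $y_a'$ is a part of $\law Y'$, and the remainder has mass $\mathsf m\le C\EE\Delta^2$. The law of $Y$ becomes $\bar\varrho gm$, where $\bar\varrho=\EE[\varrho_a|Y]$. Matching the remainder with $\mathsf m\,gm$ in any way,
\[
W_2\big(\law Y',(\bar\varrho+\mathsf m)gm\big)^2\le4W_2(\law Y'',gm)^2+C\EE\Delta^2 .
\]
By \eqref{peyre} and the Poincar\'e inequality,
\[
W_2\big((\bar\varrho+\mathsf m)gm,gm\big)^2\le C\operatorname{Var}(\varrho_a)\le C\EE\Delta^2 .
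\]
Since $|\xi'-\xi''|\le\delta R$, these bounds and \eqref{first} prove the lemma with
\[
\kappa(\tau)=\inf_\delta\big(C\delta^2+C_\delta\varpi(\tau)^2\big).\qedhere
\]
\end{proof}

\section{Loss of memory for the lattice}\label{loss}

Here we prove Proposition~\ref{memory}. Number the sites $1,\dots,N$. Put $c_0=2\ell+3$ and
\[
\nu_t=h_t\prod_j\chi_{c_0}(w_j)\,m,\qquad\mathcal D=(\supp\chi_{c_0})^\Lambda .
\]
Then $\nu_t$ is a probability measure on $\mathcal D$, and $\nu_t(\phi/h_t)=\langle1,\phi\rangle$ for harmonic $\phi$.

\subsection{Splitting a block into single site steps}

We pass from $\nu_t$ to $\nu_{t+T}$ by two sweeps of $N$ steps each. Every step changes only one coordinate.

\emph{First sweep.} Let $\Theta^{(i)}$ be the map whose first $i$ components are those of $\Theta_T$, the others being those of the identity. It commutes with the $G_j$, and it is $C_T\epsilon$-close to the identity in $\|\cdot\|_4$. So it is injective on $K^\Lambda$, and its image contains $\Sigma[1,L-1]^\Lambda$. On this last set define $\phi^{(i)}$ by $\phi^{(i)}m=\Theta^{(i)}_*(\phi m)$. It is harmonic there. Define $h^{(i)}$ from $h_t$ in the same way. By the chain rule $[\log h^{(i)}]_1\le3\gamma$. The intermediate measures are
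\[
\nu^{(i)}=h^{(i)}\prod_{j\le i}\chi_2(w_j)\prod_{j>i}\chi_{c_0}(w_j)\,m,\qquad\nu^{(0)}=\nu_t .
\]

The map $\Theta^{(i)}\circ(\Theta^{(i-1)})^{-1}$ changes only the coordinate $i$. It does so by a map $\theta_w$ which is $C^1$-close to the identity, commutes with $G$, and depends on the other coordinates $w_{\ne i}$. Let $g_w$ be the probability density on $\Sigma$ proportional to
\[
h^{(i)}(\cdot,w_{\ne i})\;\chi_{c_0}\circ\theta_w^{-1}.
\]
Given $w_{\ne i}$, the law of $\theta_w(w_i)$ under $\nu^{(i-1)}$ is $g_wm$. Apply \eqref{tele} with $\tilde\eta=\eta_{c_0}\circ\theta_w^{-1}$, extended by $0$ below and by $1$ above. At heights in $[2,c_0-1]$ it gives
\begin{equation}\label{single}
\cA\big(\phi^{(i)}\,\chi_{c_0}\circ\theta_w^{-1}\big)=\phi^{(i)}\qquad\text{in the variable }w_i,
\end{equation}
and the same for $h^{(i)}$. Hence $\nu^{(i)}$ and $\nu^{(i-1)}$ have the same marginal on $w_{\ne i}$, and under $\nu^{(i)}$ the conditional law of $w_i$ is $\chi_2(\cA g_w)\,m$.

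Define the \emph{backward step} at the site $i$ as follows: draw $y$ from $P^{g_w}(w_i,\cdot)$ and replace $w_i$ by $\theta_w^{-1}(y)$. It sends $\nu^{(i)}$ to $\nu^{(i-1)}$. By \eqref{single}, its action on functions sends $\phi^{(i-1)}/h^{(i-1)}$ to $\phi^{(i)}/h^{(i)}$.

\emph{Second sweep.} The translation $S^T$ sends $\nu^{(N)}$ to $h_{t+T}\prod_j\chi_{T+2}(w_j)\,m$. We now replace the factors $\chi_{T+2}$ by $\chi_{c_0}$, one site at a time, and arrive at $\nu_{t+T}$. These steps have the same form as before, with $\theta_w$ the identity and $g_w$ proportional to $h_{t+T}(\cdot,w_{\ne i})\,\chi_{T+2}$.

Composing all the backward steps, we obtain a Markov kernel on $\mathcal D$. It sends $\nu_{t+T}$ to $\nu_t$, and it sends the function $\phi/h_t$ to $\cP_T\phi/h_{t+T}$.

\emph{Admissibility.} Shift heights down by $c_0-1$ in the first sweep and by $T+1$ in the second. The functions $g_w$ then become admissible, with $B$ independent of $T$. Indeed:
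\begin{itemize}
\item $g_w$ is a bounded Lipschitz multiple of $\chi_c\circ\theta_w^{-1}$, with a factor bounded below;
\item $\sqrt{\chi_c}$ is Lipschitz, as is the square root of any non-negative function with bounded second derivatives;
\item the lower bound on $\cA g_w$ follows from \eqref{tele};
\item $\chi_c$ equals $1$ on $\Sigma[c+1,c+2]$ and decreases along vertical lines away from this slab. Integrating along these lines extends the Poincar\'e inequality from the slab to the weight $\chi_c$, and hence to $g_w$.
\end{itemize}
So Lemma~\ref{transport} applies, with $\tau=2\ell$ in the first sweep and $\tau=T-2\ell-2$ in the second.

The normalized function $g_w$ depends on $w_j$ only through $\theta_w$ and through the oscillation in the variable $i$ of the logarithm of the density. Therefore
\begin{equation}\label{infl}
\big\|\sqrt{g_w}-\sqrt{g_{w'}}\big\|_\infty+\big\|\theta_w^{-1}-\theta_{w'}^{-1}\big\|_\infty\le\sum_{j\ne i}\mathsf a_{ij}|w_j-w_j'|,\qquad\sum_j\mathsf a_{ij}\le C\gamma ,
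\end{equation}
with constants $\mathsf a_{ij}$ that do not depend on $w,w'$.

\subsection{Coupling with the equilibrium}

Let $Z'$ follow the backward steps, starting from an arbitrary point of $\mathcal D$. Alongside it we construct $Z$, which at each stage has the law of the corresponding intermediate measure.

Consider a step at the site $i$. Given $(Z,Z')$, draw $Y'$ from $P^{g_{Z'}}(Z_i',\cdot)$. Now condition on $Z_{\ne i}$ only. Then $g=g_Z$ is fixed, and $\xi=Z_i$, $\xi'=Z_i'$ and $g'=g_{Z'}$ are as in Lemma~\ref{transport}. Choose $Y$ so that, given $Z_{\ne i}$, it has law $g_Zm$ and is optimally coupled with $Y'$. This can be done measurably. Replace $Z_i$ by $\theta_Z^{-1}(Y)$ and $Z_i'$ by $\theta_{Z'}^{-1}(Y')$.

The new $Z$ has the required law, $Z'$ has made a step of its chain, and \emph{the joint law of all the other coordinates is unchanged}. Let $e_j=\EE|Z_j-Z_j'|^2$. By Lemma~\ref{transport}, \eqref{infl} and Minkowski's inequality, the step changes only $e_i$, and
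\[
e_i^{\rm new}\le C\kappa(\tau)\,e_i+C\gamma^2\max_je_j .
\]
Assume $C\gamma^2\le1/2$, and let $e$ be the value of $\max_je_j$ at the start of a sweep. By induction all the $e_j$ stay below $e'=\max\{1,2C\kappa(\tau)\}\,e$ during the sweep. At its end they are at most $C\kappa(\tau)e+C\gamma^2e'$.

So the first sweep multiplies $\max_je_j$ by at most a constant independent of $T$. The second multiplies it by at most $C(\kappa(T-2\ell-2)+\gamma^2)$. Choose $T$ large and $\gamma$ small, so that the product of the two factors is at most $\vartheta^2$.

After $n$ blocks we have $\max_je_j\le C\vartheta^{2n}$. Put $u=\phi/h_t$. For every starting point $w\in\mathcal D$,
\begin{equation}\label{end}
\Big|\frac{\cP_{nT}\phi}{h_{t+nT}}(w)-\langle1,\phi\rangle\Big|=|\EE u(Z')-\EE u(Z)|\le\sum_iD_iu\,\sqrt{e_i}\le C\vartheta^n\sum_iD_iu .
\end{equation}

It remains to pass from $\mathcal D$ to $K^\Lambda$. For $n=0$ the proposition is the mean value theorem. For $n\ge1$, the operator $Q$ of Lemma~\ref{step} expresses each value of $\cP_{nT}\phi/h_{t+nT}$ on $K^\Lambda$ as an average of values of $\cP_{(n-1)T}\phi/h_{t+(n-1)T}$ at heights at most $c_0$. These are in turn averages of its values on $\mathcal D$, because $P_{c_0}^{\otimes\Lambda}$ fixes both the numerator and the denominator. So \eqref{end} with $n-1$ in place of $n$ completes the proof of Proposition~\ref{memory}. \qed

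\end{document}
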